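\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\newtheorem{rmrk}[dfn]{Remark}
\theoremstyle{plain}
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lmma}[dfn]{Lemma}
\newtheorem{ppsn}[dfn]{Proposition}
\newtheorem{crlre}[dfn]{Corollary}
\newtheorem*{mainthm}{Theorem}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\fg}{\mathfrak g}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\ISO}{\mathrm{ISO}}
\newcommand{\QISO}{\mathrm{QISO}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
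\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\sgn}{sgn}

\title{Quantum Isometry Groups of Compact Lie Groups\\ Deformed by Drinfeld Twists}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every simply connected simple compact Lie group $G$ and every $0<q<1$, we show that the quantum isometry group of the Neshveyev--Tuset spectral triple on $G_q$ is the Drinfeld twist of the classical isometry group. No volume form has to be fixed. This extends the cocycle deformation theorem of Goswami and Joardar [\textit{SIGMA} \textbf{10} (2014), 076] to the examples they left open. We also determine the universal quantum group acting on the spinors, and show that the corresponding half of their theorem does not extend.
\end{abstract}

\section{Introduction}

Quantum isometry groups are the symmetry groups of noncommutative Riemannian geometry. They grew out of the quantum automorphism groups of finite structures \cite{Wa98,Bi,Ba05}, and were attached to spectral triples by Goswami \cite{Go} and by Bhowmick and Goswami \cite{BG2}. Being defined by a universal property, they are hard to compute. One of the few general tools is the principle that deforming a spectral triple deforms its quantum isometry group in the same way.

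This principle was established for Rieffel deformations in \cite{BG1,BG2}, for dual unitary 2-cocycles by Goswami and Joardar \cite[Theorem~4.16]{GJ}, and for monoidal equivalences by De~Sadeleer \cite{DS}. None of these deformations changes the representation category of the quantum group. The passage from a compact Lie group $G$ to its $q$-deformation $G_q$ does change it. It is given by a Drinfeld twist, which satisfies the cocycle identity only up to an associator. Neshveyev and Tuset \cite{NT1} used this twist to deform the Dirac operator $D$ of $G$ into a Dirac operator $D_q$ on $G_q$, and \cite[Remark~4.20]{GJ} raises the problem of extending the deformation theorem to these spectral triples. The obstacle, pointed out there by Neshveyev, is that a Drinfeld twist cannot be transported from a quantum subgroup to a larger quantum group.

We solve this problem. Let $\ISO^+(G)$ be the group of isometries of $G$ that are implemented by unitaries commuting with $D$. It has the form $((G\times G)/Z)\rtimes\Gamma^+$, where $Z$ is the centre of $G$ and $\Gamma^+$ is an explicit subgroup of $\Out(G)\times\mathbb Z_2$ of index at most two. Let $\sigma$ be the Drinfeld twist of $G\times G$. Our main result (Theorem~\ref{main}) is the following.

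\begin{mainthm}
Let $G$ be a simply connected simple compact Lie group and let $0<q<1$. The quantum group $\QISO^+(D_q)$ exists without any choice of volume form, and
\[
\QISO^+(D_q)\cong C(\ISO^+(G))^\sigma\cong C\big(((G_q\times G_q)/Z)\rtimes\Gamma^+\big).
\]
It equals the volume preserving group $\QISO^+_R(D_q)$ for the canonical operator $R$.
\end{mainthm}

Compact connected manifolds have only classical isometries \cite{GJ2}, so this is the analogue of the formula in \cite{GJ}. That paper also proves a formula for the larger quantum group $\widetilde{\QISO^+_R}$, which acts on the Hilbert space. We identify this group as a free complexification in the sense of Banica \cite{Ba08}. It is not a twist by $\sigma$ of its classical counterpart, because there the twisted coproduct fails to be coassociative (Proposition~\ref{fail}).

Since the twist cannot be transported, we bound the quantum isometry group directly. The main step is a rigidity theorem that does not involve $D_q$ (Theorem~\ref{rigid}). It says that an action on $G_q$ which preserves the Peter--Weyl decomposition up to finite blocks factors through a fixed finite extension of the two-sided translations. As a by-product, the quantum isometry group of \emph{every} biequivariant spectral triple on $G_q$ is known up to a finite group (Corollary~\ref{anyD}).

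Some of the methods have precedents. Deriving commutation relations from the asymptotics of the modules $V_{n\lambda}$ is also the theme of Bhattacharjee, Giselsson and Neshveyev \cite{BGN}, who study Cuntz--Pimsner algebras; we use neither their results nor their conjecture. Our use of highest weight matrix coefficients to analyse representations follows Soibelman's method \cite{KS}. The uniqueness of the Drinfeld twist, which we need in order to lift the finite symmetries to spinors, is due to Neshveyev and Tuset \cite{NT2}.

We end with the notation. CQG stands for compact quantum group. The dense Hopf $*$-algebra of a CQG $\cQ$ is $\cQ_0$ and its Haar state is $h_\cQ$. For a named quantum group such as $G_q$ we write $C(G_q)$ and $\mathcal O(G_q)$ instead. We use leg numbering and Sweedler notation. Inner products $\langle\cdot,\cdot\rangle$ are linear in the second variable. The scalar product of two weights is $\lambda\cdot\mu$, while $(\lambda,\mu)$ is a pair.

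\section{Compact quantum groups}

\subsection{Representations}

A finite-dimensional unitary representation of a CQG $\cQ$ on $Y$ is denoted by $U_Y\in\End(Y)\otimes\cQ_0$, and $U_{Y\otimes Y'}=(U_Y)_{13}(U_{Y'})_{23}$. Intertwiners are called $\cQ$-morphisms. We refer to \cite{NT3} for the general theory. By Frobenius reciprocity, if $T$ is a $\cQ$-morphism defined on $Y\otimes Y'$, then the subspaces
\begin{equation}\label{frob}
\{y\in Y: T(y\otimes Y')=0\}\quad\text{and}\quad\{y'\in Y':T(Y\otimes y')=0\}
\end{equation}
are $\cQ$-invariant.

\subsection{The $q$-deformation of a compact Lie group}\label{sGq}

From now on $G$ is a simply connected simple compact Lie group and $0<q<1$. Let $\fg$ be the complexified Lie algebra, $T$ a maximal torus, $\alpha_i$ the simple roots, $P_+$ the set of dominant weights and $\rho$ the half sum of the positive roots. We follow the conventions of \cite{NT1}. Thus $U_q\fg$ has generators $E_i$, $F_i=E_i^*$ and $K_i^{\pm1}$, where $K_i$ acts on vectors of weight $\nu$ by $q^{\nu\cdot\alpha_i/2}$, and
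\[
\hat\Delta_q(E_i)=E_i\otimes K_i+K_i^{-1}\otimes E_i,\qquad S(E_i)=-q_iE_i,\qquad S(F_i)=-q_i^{-1}F_i,\qquad q_i=q^{|\alpha_i|^2/2}.
\]
The irreducible module with highest weight $\lambda$ is $V_\lambda$. It has a unit highest weight vector $v_\lambda$, and its dual is $V_{\lambda^*}$. Put $c(\lambda)=|\lambda|^2+2\lambda\cdot\rho$. We write $\cA=\mathcal O(G_q)=\bigoplus_\lambda\cA_\lambda$ for the Peter--Weyl decomposition and $h$ for the Haar state. The dual of $\cA$ is $\cU(G_q)=\prod_\lambda\End(V_\lambda)$.

We use the following standard facts \cite{CP,Jo,NT1,NT3}. They also apply to $G_q^2=G_q\times G_q$.

\smallskip\noindent
(a) Weights and fusion rules are the same as for $G$. Every highest weight in $V_\lambda\otimes Y$ is $\lambda$ plus a weight of $Y$. If $y\in Y$ is a weight vector and $\lambda$ is far from the walls, then $V_\lambda\otimes Y$ has a highest weight vector $v_\lambda\otimes y+\sum_j v_j\otimes y_j$ in which all $y_j$ have higher weight than $y$. A tensor product of two irreducible modules is generated by the product of a highest and a lowest weight vector.

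\smallskip\noindent
(b) Let $r$ act on vectors of weight $\nu$ by $q^{-2\rho\cdot\nu}$. Then $S^2(x)=r^{-1}xr$. The functional $\varphi_Y=\Tr(r\,\cdot)$ on $\End(Y)$ satisfies
\begin{equation}\label{trace}
(\varphi_Y\otimes\id)\big(U_Y^*(x\otimes1)U_Y\big)=\varphi_Y(x)1.
\end{equation}
For irreducible $Y$ this determines it up to a scalar. Likewise $\Tr(r^{-1}\,\cdot)$ is invariant under $x\mapsto U_Y(x\otimes1)U_Y^*$. Put $d_\lambda=\varphi_{V_\lambda}(1)$. By Weyl's formula there is a constant $C>0$, independent of $\lambda$, such that
\begin{equation}\label{weyl}
q^{2(\lambda+n\rho)\cdot\rho}\,d_{\lambda+n\rho}\to C\qquad(n\to\infty).
\end{equation}

\noindent
(c) The $R$-matrix has the form $\cR=q^{t_0}\sum_{\nu\ge0}\Theta_\nu$. Here $t_0$ multiplies a product of vectors of weights $\mu,\mu'$ by $\mu\cdot\mu'$, and $\Theta_\nu$ raises the first weight and lowers the second by $\nu$. We have $\Theta_0=1$ and $\Theta_{\alpha_i}=(q_i-q_i^{-1})K_iE_i\otimes F_iK_i^{-1}$. We work with the braiding $\beta_{Y,X}=(\mathrm{flip}\circ\cR)^{-1}\colon Y\otimes X\to X\otimes Y$. If $\xi$ is a highest weight vector of weight $\lambda$ and $\eta$ has weight $\nu$, then
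\begin{equation}\label{top}
\beta_{Y,X}(\eta\otimes\xi)=q^{-\lambda\cdot\nu}\,\xi\otimes\eta .
\end{equation}
On the component of highest weight $\nu$ in $V_\mu\otimes V_\lambda$,
\begin{equation}\label{sing}
\beta^*\beta=q^{c(\lambda)+c(\mu)-c(\nu)}.
\end{equation}

\noindent
(d) The algebra $\cA$ has no zero divisors, and $G_q$ is coamenable.

\smallskip
We give $\cA$ the inner product $h(a^*b)$ and denote its multiplication, in any number of factors, by $m$.

\begin{lmma}\label{schur}
Let $m'$ be the restriction of $m$ to $\cA_{\lambda_1}\otimes\dots\otimes\cA_{\lambda_n}$. Then $m'm'^*$ acts on $\cA_\nu$ as the scalar $k\,d_{\lambda_1}\cdots d_{\lambda_n}/d_\nu$, where $k$ is the multiplicity of $V_\nu$ in $V_{\lambda_1}\otimes\dots\otimes V_{\lambda_n}$.
\end{lmma}

\begin{proof}
Use orthonormal weight bases. By \eqref{trace}, the elements $(d_\lambda/r_{ii})^{1/2}u^\lambda_{ij}$ form an orthonormal basis of $\cA_\lambda$. Let $w_1,\dots,w_k$ be isometric embeddings of $V_\nu$ with orthogonal ranges. They commute with $r$. Hence, in these bases, the $\cA_\nu$-component of $m'$ is $(d_{\lambda_1}\cdots d_{\lambda_n}/d_\nu)^{1/2}\sum_s w_s^{\mathrm t}\otimes w_s^*$, and the formula follows.
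\end{proof}

\subsection{Translations and diagram automorphisms}\label{sI}

Identify $\Out(G)$ with the automorphism group of the Dynkin diagram. Each $\kappa\in\Out(G)$ permutes the generators and so defines a Hopf $*$-automorphism $\kappa_q$ of $\cU(G_q)$. It acts on $\cA$ by $a\mapsto a\circ\kappa_q^{-1}$.

Let $\vartheta_q$ be the $*$-automorphism given by $E_i\mapsto-F_i$, $K_i\mapsto K_i^{-1}$. It reverses the coproduct, so $\vartheta_qS=S^{-1}\vartheta_q$. The map $x^\flat=S^{-1}\vartheta_q(x)$ reverses products and preserves the coproduct. On generators one checks that $x^{\flat\flat}=x$ and $(S(x)^*)^\flat=S(x^\flat)^*$. Hence
\[
(\theta a)(x)=a(x^\flat)
\]
defines an involutive $*$-automorphism of $\cA$. It preserves $h$ and commutes with $\Out(G)$.

The quantum group $G_q^2$ acts on $\cA$ by translations:
\[
(\pi_L(\omega)a)(x)=a(\omega^\flat x),\qquad(\pi_R(\omega)a)(x)=a(x\omega).
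\]
Note that $\pi_L=\theta\pi_R\theta$. Each $\cA_\lambda$ is irreducible under this action, with highest weight $(\lambda,\lambda)$ and highest weight vector $a_\lambda=\langle v_\lambda,\cdot\,v_\lambda\rangle$. We have $a_\lambda a_\mu=a_{\lambda+\mu}$.

The action factors through $L_q=G_q^2/Z$, where $Z$ is embedded by $z\mapsto(z,z^{-1})$. Every irreducible representation of $L_q$ occurs in a tensor product of the $\cA_\lambda$, because this holds for $q=1$. Put
\[
\Gamma=\Out(G)\times\{1,\theta\},\qquad I_q=L_q\rtimes\Gamma,
\]
where $\Out(G)$ acts diagonally and $\theta$ exchanges the two factors. Thus $\Gamma$ consists of those automorphisms of the Dynkin diagram of $\fg\oplus\fg$ that preserve the set of weights $(\lambda,\lambda)$. The dual algebra of $I_q$ is $\cU(L_q)\rtimes\Gamma$, with the elements of $\Gamma$ group-like.

\begin{lmma}\label{faithful}
The action of $I_q$ on $\cA$ is faithful.
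\end{lmma}

\begin{proof}
Consider the representations of $I_q$ generated by $\cA$. Their restrictions to $L_q$ contain all irreducible representations. Hence they include $\operatorname{Ind}V$ for an irreducible $V$ with trivial stabilizer in $\Gamma$. The tensor product of $\operatorname{Ind}V$ with its conjugate contains the regular representation of $\Gamma$. Tensoring with the latter yields all representations induced from $L_q$, and so all irreducible representations of $I_q$.
\end{proof}

\section{Quantum isometry groups}

\subsection{Definitions}

Let $(\cA^\infty,\cH,D)$ be a spectral triple of compact type. We recall the definitions of \cite{BG2}. As in \cite{GJ}, a grading is not part of the data; see Remark~\ref{graded} for the graded version.

\begin{dfn}
An object of $\mathbf Q'(D)$ is a CQG $\cQ$ with a unitary representation $U$ on $\cH$ such that $U$ commutes with $D\otimes1$ and $(\id\otimes\phi)\,\ad_U(a)\in(\cA^\infty)''$ for all $a\in\cA^\infty$ and all states $\phi$. Here $\ad_U(x)=U(x\otimes1)U^*$. A morphism $(\cQ,U)\to(\cQ',U')$ is a CQG morphism $\psi$ with $(\id\otimes\psi)U=U'$.

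Given a positive invertible $R$ commuting with $D$, the full subcategory $\mathbf Q'_R(D)$ consists of the objects for which $\ad_U$ preserves $\Tr(R\,\cdot)$ on the operators between eigenspaces of $D$.
\end{dfn}

The category $\mathbf Q'_R(D)$ has a universal object $\widetilde{\QISO^+_R}(D)$ \cite[Theorem~2.14]{BG2}. Its Woronowicz subalgebra generated by the coefficients of $\ad_U(\cA^\infty)$ is $\QISO^+_R(D)$. The category $\mathbf Q'(D)$ need not have a universal object. When it does, we use the same notation without $R$.

\subsection{Rigidity of the Peter--Weyl decomposition}

For $B\subset P_+$ put $\cA_B=\bigoplus_{\lambda\in B}\cA_\lambda$.

\begin{dfn}
An action $\alpha\colon\cA\to\cA\otimes\cQ_0$ of a CQG on the $*$-algebra $\cA$ is \emph{filtered} if $P_+$ has a partition into finite sets $B$, one of them $\{0\}$, such that every $\cA_B$ is invariant.
\end{dfn}

Such an action preserves $h$, so it is a unitary representation on each $\cA_B$. For a fixed partition there is a universal action, and it is faithful \cite[Theorem~2.7]{BS}.

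\begin{thm}\label{rigid}
Every filtered action on $\cA$ is obtained from the action of $I_q$ through a CQG morphism $C(I_q)\to\cQ$. Every $*$-character of $C(I_q)$ is given by an element of $T^2\rtimes\Gamma$, where $T^2=T\times T$.
\end{thm}

The proof has three steps. We reduce to one partition, show that the braiding is equivariant for the universal quantum group of that partition, and then show that its characters detect everything that the translations do not.

\begin{lmma}\label{level}
A filtered action preserves $\cA_B$ for every level set $B$ of the map $\lambda\mapsto(|\lambda|,\lambda\cdot\rho)$.
\end{lmma}

\begin{proof}
We may assume that $\cQ$ is universal for its partition. Then $\cQ$-invariant subspaces are $G_q^2$-invariant. Hence the irreducible subrepresentations of $\cA$ are the spaces $\cA_{[\lambda]}$, where $[\lambda]$ runs through the classes of an equivalence relation on $P_+$. These classes are finite.

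Choose a finite union of classes $B_0=B_0^*$ that contains $0$ and the fundamental weights. Put $f=\sum_{\lambda\in B_0}d_\lambda\chi_\lambda$, where $\chi_\lambda$ is the classical character. This is a real function on $G$, and $|f(g)|<f(e)$ for $g\ne e$. By Lemma~\ref{schur} and Schur's lemma, the number $d_\nu^{-1}\int_Gf^{2n}\operatorname{Re}\chi_\nu$ depends only on $[\nu]$ and $n$. The probability measures proportional to $f^{2n}dg$ converge to $\delta_e$. So $\dim V_\nu/d_\nu$ is constant on classes, and therefore
\[
\int_Gf^{2n}\operatorname{Re}\Big(\frac{\chi_\nu}{\dim V_\nu}-\frac{\chi_{\nu'}}{\dim V_{\nu'}}\Big)=0\qquad(\nu'\in[\nu],\ n\ge1).
\]
As $G$ is simple, $\operatorname{Re}\chi_\nu(\exp x)/\dim V_\nu=1-c(\nu)|x|^2/(2\dim G)+O(|x|^4)$. If $c(\nu)<c(\nu')$, the second factor in the integral is positive on a punctured neighbourhood of $e$, which makes the integral positive for large $n$. Hence $c$ is constant on classes.

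Let $\lambda$ have maximal length in its class, and let $\lambda'\in[\lambda]$. The elements $a\in\cA_{[\lambda]}$ with $a\cA_{[\lambda]}\perp\cA_{[2\lambda]}$ form an invariant subspace by \eqref{frob}. It does not contain $a_\lambda$, so it is zero. Hence $V_\nu\subset V_{\lambda'}\otimes V_\mu$ for some $\mu\in[\lambda]$ and $\nu\in[2\lambda]$. This gives
\[
2c(\lambda)+2|\lambda|^2=c(2\lambda)=c(\nu)\le c(\lambda'+\mu)=2c(\lambda)+2\lambda'\cdot\mu .
\]
It follows that $|\lambda'|=|\lambda|$. Since $c(\lambda')=c(\lambda)$, we also get $\lambda'\cdot\rho=\lambda\cdot\rho$.
\end{proof}

Until the end of the proof of Theorem~\ref{rigid}, $\cQ$ is universal for the partition into these level sets. By Lemma~\ref{faithful}, $I_q$ is a quantum subgroup of $\cQ$. We must show that the two coincide.

By the Cauchy--Schwarz inequality, $\{\rho\}$ is a level set. Put $X=\cA_\rho$, $\xi=a_\rho/\|a_\rho\|$ and $\varrho=(\rho,\rho)$. Let $Y=\cA_B$ for a level set $B$; note that $B^*=B$. Let $Y^+$ be the span of the $a_\lambda$ with $\lambda\in B$. The number $\tau=2\lambda\cdot\rho$ is the same for all $\lambda\in B$. Define the $G_q^2$-submodules
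\[
X_n\subset X^{\otimes n}\ \text{ generated by }\xi^{\otimes n},\qquad C_n\subset Y\otimes X_n\ \text{ generated by }Y^+\otimes\xi^{\otimes n}.
\]
Finally, put $b_n=q^{n\tau}\beta_{Y,X^{\otimes n}}$ and $b=b_1$.

\begin{lmma}\label{cartan}
The spaces $X_n$ and $C_n$ are $\cQ$-invariant, and $b|_{C_1}$ is a $\cQ$-morphism. Identity \eqref{trace} holds for the representations of $\cQ$ on $Y$ and on $X_n$.
\end{lmma}

\begin{proof}
Compose $m\colon Y\otimes X^{\otimes n}\to\cA$ with the projection onto the sum of the $\cA_\nu$ with $\nu\cdot\rho=\tau/2+n|\rho|^2$. This is a $\cQ$-morphism. It vanishes on $C_n^\perp$ by a comparison of highest weights. It is injective on $C_n$, since $a_\lambda a_\rho^n=a_{\lambda+n\rho}$ and these weights are distinct. So $C_n$ is invariant, and the case $B=\{0\}$ gives $X_n$.

In the same way $bC_1\subset X\otimes Y$ is invariant and $m$ is injective on it. By \eqref{top} we have $b(a_\lambda\otimes a_\rho)=a_\rho\otimes a_\lambda$, so $mb=m$ on $C_1$. Hence $b|_{C_1}$ is a $\cQ$-morphism.

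The vector $v=(m|_{Y\otimes Y})^*(1)$ is fixed by $\cQ$. Therefore the functional $x\mapsto\langle v,(1\otimes x)v\rangle$ satisfies \eqref{trace} for $\cQ$, and hence for $G_q^2$. So it is a linear combination of the $\varphi_{\cA_\lambda}$. By Lemma~\ref{schur} its value on the projection onto $\cA_\lambda$ is $d_\lambda^2$, so it equals $\varphi_Y$. Identity \eqref{trace} passes to tensor products and subrepresentations.
\end{proof}

\begin{lmma}\label{braid}
For every finite-dimensional representation $V$ of $\cQ$, the map $\beta_{V,X}$ is a $\cQ$-morphism.
\end{lmma}

\begin{proof}
The spaces $Y$ are self-conjugate and generate all representations of $\cQ$. By naturality and the hexagon identity it suffices to treat $V=Y$. Represent $\cQ$ faithfully on a Hilbert space $\cL$. For unit vectors $\eta\in Y^+$ define isometries
\[
y_\eta=U_Y^*(\eta\otimes\cdot\,)\colon\cL\to Y\otimes\cL,\qquad
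x_n=U_{X^{\otimes n}}^*(\xi^{\otimes n}\otimes\cdot\,)\colon\cL\to X_n\otimes\cL,
\]
and put $x=x_1$. Then $x_{n+1}=(1_X\otimes x_n)x$, and $(1_Y\otimes x_n)y_\eta$ has range in $C_n\otimes\cL$. Let $p$ and $P_n$ be the projections onto $Y^+$ and $C_n$. The range of the projection $e=U_Y^*(p\otimes1)U_Y$ is spanned by the ranges of the $y_\eta$.

\emph{Step 1: the operators $\Pi_n=(1\otimes x_n)^*P_n(1\otimes x_n)$ converge to $e$ in norm.}
We have $0\le\Pi_n\le1$ and $\Pi_ne=e$, so $\Pi_n-e\ge0$. By \eqref{trace}, $(\varphi_Y\otimes\id)(P_n)$ is an endomorphism of the irreducible module $X_n$, and hence a scalar. Applying $\varphi_{X_n}$ identifies this scalar. With \eqref{weyl} and Lemma~\ref{cartan} we obtain
\[
(\varphi_Y\otimes\id)(\Pi_n)=\sum_{\lambda\in B}\frac{d_{\lambda+n\rho}^2}{d_{n\rho}^2}\longrightarrow|B|\,q^{-2\tau}=\varphi_Y(p)=(\varphi_Y\otimes\id)(e).
\]
The claim follows because $\varphi_Y$ is faithful and $Y$ is finite-dimensional.

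\emph{Step 2: the operator $T_\eta=(1_X\otimes y_\eta)^*\,b\,(1_Y\otimes x)$ equals $xy_\eta^*$.}
Since $b|_{C_1}$ is a $\cQ$-morphism, $b(1\otimes x)y_{\eta'}=(1\otimes y_{\eta'})x$. Thus $T_\eta y_{\eta'}=\langle\eta,\eta'\rangle x$, that is, $T_\eta e=xy_\eta^*$. It remains to show that $T_\eta(1-e)=0$.

By \eqref{sing}, $b_n^*b_n=1$ on $C_n$. Any other component of $Y\otimes X_n$ has highest weight $n\varrho+\nu$, where $\nu$ is a weight of $Y$ with $\varrho\cdot\nu<\tau$. On it $b_n$ has norm $q^{n(\tau-\varrho\cdot\nu)+O(1)}$. So the norm $\delta_n$ of $b_n$ on $(Y\otimes X_n)\ominus C_n$ tends to $0$.

Put $z=(1_Y\otimes x_n)y_\eta$. Then $b_nz$ is an isometry and $z^*=(b_nz)^*b_n$. We insert $x_n^*x_n=1$ into $T_\eta$ and use $b_{n+1}=(1_X\otimes b_n)(b\otimes1)$:
\[
T_\eta=(1_X\otimes z)^*(b\otimes1)(1_Y\otimes x_{n+1})=(1_X\otimes b_nz)^*\,b_{n+1}\,(1_Y\otimes x_{n+1}).
\]
Hence $\|T_\eta w\|\le\langle w,\Pi_{n+1}w\rangle^{1/2}+\delta_{n+1}\|w\|$. If $ew=0$, the right side tends to $0$ by Step~1.

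\emph{Step 3.} The map $b$ is a $\cQ$-morphism if and only if the element
\[
\Xi=(U_Y)_{23}\,b\,(U_X)_{23}^*-(U_X)_{13}^*\,b\,(U_Y)_{13}\in\Hom(Y,X)\otimes\Hom(X,Y)\otimes\cQ_0
\]
is zero. By \eqref{top}, applying the functional $\langle\eta,\cdot\,\xi\rangle$ to the second leg of $\Xi$ gives $T_\eta-xy_\eta^*=0$.

Let $\pi\colon\cQ_0\to\mathcal O(G_q^2)$ be the restriction map, and put $U'=(\id\otimes\pi)U$. Since $b$ is a $G_q^2$-morphism, applying $(\pi\otimes\id)\Delta$ to the last leg of $\Xi$ gives $(U'_Y)_{23}\,\Xi_{124}\,(U'_X)^*_{23}$. So the functionals on the second leg that annihilate $\Xi$ form a $G_q^2$-submodule of the dual of $Y\otimes X^*$. Each functional $\langle a_\lambda,\cdot\,\xi\rangle$ is the product of a highest and a lowest weight vector. By fact (a), they generate this dual. Hence $\Xi=0$.
\end{proof}

\begin{lmma}\label{chars}
Suppose that $\cQ$ is represented on $\cL$ in such a way that $U_X(\xi\otimes\cL)\subset\xi\otimes\cL$. Then the representation factors through $C(I_q)$. If it is irreducible, it is the character given by an element of $T^2\rtimes\Gamma$.
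\end{lmma}

\begin{proof}
The hypothesis says that certain coefficients of $U_X$ vanish. It is inherited by all irreducible representations of the image of $\cQ$, so we may assume irreducibility. Let $p_0$ be the projection onto $\mathbb C\xi$. Then $p_0\otimes1\le U_X^*(p_0\otimes1)U_X$, and equality holds by \eqref{trace}. So $U_X$ acts on $\xi\otimes\cL$ by a unitary $u$ of $\cL$.

Choose orthonormal weight bases of $X$ and $Y$, with weights $\mu_k$ and $\nu_i$, and let $u_{kl}$ and $u'_{ij}$ be the coefficients of $U_X$ and $U_Y$. By Lemma~\ref{braid},
\begin{equation}\label{rtt}
\cR_{12}(U_X)_{13}(U_Y)_{23}=(U_Y)_{23}(U_X)_{13}\cR_{12}.
\end{equation}
On $\xi\otimes Y\otimes\cL$ this reads $q^{\varrho\cdot\nu_i}uu'_{ij}=q^{\varrho\cdot\nu_j}u'_{ij}u$. Taking norms, we see that $u'_{ij}=0$ unless $\varrho\cdot\nu_i=\varrho\cdot\nu_j$. This applies to $Y=X$ as well. Every $\Theta_\nu$ with $\nu\neq0$ increases $\varrho\cdot\mu$ on the first leg, so \eqref{rtt} remains true with $q^{t_0}$ in place of $\cR$.

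The involution of $\cA$ preserves $X$ and reverses weights. Therefore, with $s=q^{\mu_l\cdot\nu_j-\mu_k\cdot\nu_i}$,
\[
u_{kl}u'_{ij}=s\,u'_{ij}u_{kl},\qquad u_{kl}^*u'_{ij}=s^{-1}u'_{ij}u_{kl}^*.
\]
Taking $u'_{ij}=u_{kl}$ in the second relation and comparing norms shows that $u_{kl}$ is normal. The Fuglede--Putnam theorem then turns the first relation into $u_{kl}^*u'_{ij}=s\,u'_{ij}u_{kl}^*$. If $s\ne1$, it follows that $u'_{ij}u_{kl}^*=0$, and so $u'_{ij}u_{kl}=0=u_{kl}u'_{ij}$. In every case $u_{kl}$ commutes with $u'_{ij}$. Hence the $u_{kl}$ are scalars, and
\[
u_{kl}\ne0,\ u'_{ij}\neq0\quad\Longrightarrow\quad\mu_k\cdot\nu_i=\mu_l\cdot\nu_j .
\]

The weights of $X$ span the weight space. So the case $Y=X$ gives an orthogonal map $w$ with $\mu_k=w\mu_l$ whenever $u_{kl}\neq0$. For general $Y$ we then get $\nu_i=w\nu_j$ whenever $u'_{ij}\ne0$. The map $w$ fixes $\varrho$ and permutes the weights of $X$. The differences $\varrho-\mu_k$ generate the monoid spanned by the simple roots of $\fg\oplus\fg$. So $w$ permutes these simple roots, and is a diagram automorphism.

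By \eqref{rtt}, conjugation by $(U_X)_{13}(U_Y)_{23}$ now fixes $\cR$, and so it carries $\Theta_{\alpha_i}$ to $\Theta_{w\alpha_i}$. The operators $E_i$ and $E_{w(i)}$ have the same nonzero norm on $X$. It follows that $U_YF_iU_Y^*=t_iF_{w(i)}$, with scalars $t_i$ of modulus one that do not depend on $Y$. Also $U_YK_iU_Y^*=K_{w(i)}$. In particular $w$ permutes the highest weights of $\cA$, so $w\in\Gamma$.

Choose $g\in T^2\rtimes\Gamma$ that induces the same automorphism of $U_q(\fg\oplus\fg)$. Then $g^{-1}U_Y$ commutes with $G_q^2$. So in our representation $\alpha(a)=g(a)\otimes z_\lambda$ for $a\in\cA_\lambda$, with unitaries $z_\lambda$. As $\alpha$ is multiplicative, $z_\lambda z_\mu=z_\nu$ whenever $V_\nu\subset V_\lambda\otimes V_\mu$. The $z_\lambda$ therefore commute, so they are scalars. They define a character of the weight lattice that is trivial on the roots, that is, an element of $Z\subset T$. This can be absorbed into $g$.
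\end{proof}

\begin{proof}[Proof of Theorem~\ref{rigid}]
We first construct a state. Let $u\in\cQ_0$ be the coefficient of $U_X$ at $(\xi,\xi)$. Then $u^n$ is a coefficient of the irreducible representation $X_n$. By \eqref{trace} and \eqref{weyl},
\[
h_\cQ(u^{*n}u^n)=q^{-4n|\rho|^2}d_{n\rho}^{-2}\to C^{-2}.
\]
Let $\omega$ be a weak$^*$ limit point of the states $h_\cQ(u^{*n}\cdot u^n)/h_\cQ(u^{*n}u^n)$. Then $\omega(u^*u)=1$.

In the GNS space $\cL$ of $\omega$, the cyclic vector thus lies in the closed subspace
\[
\cL_0=\{\Omega:U_X(\xi\otimes\Omega)\in\xi\otimes\cL\}.
\]
For $\Omega\in\cL_0$ we have $U_{Y\otimes X}(Y\otimes\xi\otimes\Omega)\subset Y\otimes\xi\otimes\cL$. Lemma~\ref{braid} and \eqref{top} turn this into $U_{X\otimes Y}(\xi\otimes Y\otimes\Omega)\subset\xi\otimes Y\otimes\cL$. This says that the coefficients of $U_Y$ map $\Omega$ into $\cL_0$. Hence $\cL_0=\cL$, and $\omega$ factors through $C(I_q)$ by Lemma~\ref{chars}.

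Now let $V$ be a finite-dimensional representation of $\cQ$, and let $V_1$ be the space of $v\in V$ such that $\beta^*\beta=1$ on $v\otimes X$. It is $\cQ$-invariant by Lemma~\ref{braid} and \eqref{frob}. It contains the $G_q^2$-fixed vectors. It contains no highest weight vector $v$ of weight $\Lambda\neq0$, since $\beta^*\beta$ multiplies $v\otimes\xi$ by $q^{-2\Lambda\cdot\varrho}\ne1$. So $V_1$ is exactly the space of $G_q^2$-fixed vectors.

Let $V_2\subset V_1$ be the orthogonal complement of the $\cQ$-fixed vectors. Every $G_q^2$-morphism $X_n\to V_2\otimes X_n$ has the form $\zeta\mapsto v\otimes\zeta$, and it is a $\cQ$-morphism only if $v=0$. So for any coefficient $y$ of $V_2$ the orthogonality relations give $h_\cQ(u^{*n}yu^n)=0$, and hence $\omega(y)=0$. If $v\in V_2$ is fixed by $I_q$ and $y$ is the coefficient at $(v,v)$, then also $\omega(y)=\|v\|^2$. Thus $v=0$.

We have shown that $\cQ$ and $I_q$ have the same fixed vectors in every $V$. Therefore $h_\cQ$ factors through $\cQ_0\to\mathcal O(I_q)$. Since $h_\cQ$ is faithful on $\cQ_0$, this map is an isomorphism. With Lemma~\ref{level} this proves the first assertion.

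Finally, a $*$-character turns $U_X$ into a unitary matrix that preserves $\varphi_X$. This matrix commutes with $r$, so it preserves $\mathbb C\xi$, and Lemma~\ref{chars} applies.
\end{proof}

\begin{crlre}\label{anyD}
Let $(\cA,\cH,D)$ be any spectral triple of compact type over $\cA=\mathcal O(G_q)$. Suppose that the translation action of $G_q^2$ is implemented by an object of $\mathbf Q'_R(D)$. Then $\QISO^+_R(D)$ is a quantum subgroup of $I_q$ that contains $L_q$.
\end{crlre}

\begin{proof}
Spectral projections are normal, so the spectral subspaces of $G_q^2$ in $\cA''$ are the $\cA_\lambda$. Hence the action of $\widetilde{\QISO^+_R}(D)$ on $\cA''$ is ergodic. Its spectral subspaces span a weakly dense subalgebra on which it acts algebraically \cite[Section~2.2]{GJ}, and they are finite-dimensional \cite{Bo}. They are $G_q^2$-invariant, so they have the form $\cA_B$. By density they span $\cA$. The action is therefore filtered, and Theorem~\ref{rigid} applies.
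\end{proof}

\section{Drinfeld twisting}

\subsection{Drinfeld twist of the isometry group}

Let $\{x_k\}$ be an orthonormal basis of the real Lie algebra of $G$, and put $t=-\sum_kx_k\otimes x_k$. Let $\Phi=\Phi(t_{12},t_{23})$ be the Drinfeld associator, normalized as in \cite{NT1}. It satisfies $\Phi_{321}=\Phi^{-1}$, and it fixes every common eigenvector of $t_{12}$ and $t_{23}$. The classical coproduct of $\cU(G)$ is denoted by $\hat\Delta$. The existence part of the next statement goes back to Drinfeld and to Kazhdan and Lusztig.

\begin{ppsn}[{\cite[Theorem~1.1]{NT1}, \cite{NT2}}]\label{twist}
There are a $*$-isomorphism $\cU(G_q)\cong\cU(G)$ that preserves highest weights, which we treat as an identification, and a counital unitary $\cF\in\cU(G\times G)$ such that
\[
\hat\Delta_q=\cF\hat\Delta(\cdot)\cF^*,\qquad\cR=\cF_{21}q^t\cF^*,\qquad(\cF\otimes1)(\hat\Delta\otimes\id)(\cF)=(1\otimes\cF)(\id\otimes\hat\Delta)(\cF)\,\Phi .
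\]
For a fixed identification, any other such unitary is $(z\otimes z)\cF\hat\Delta(z)^*$ for a central unitary $z$.
\end{ppsn}

Let $\vartheta$ be the Chevalley involution of $G$, the classical counterpart of $\vartheta_q$.

\begin{lmma}\label{ukappa}
Let $\kappa$ be a diagram automorphism or $\vartheta$. Put $\cF^\kappa=\cF$ in the first case and $\cF^\kappa=\cF_{21}$ in the second. There is a unitary $u_\kappa\in\cU(G)$, equal to $1$ in the trivial representation, such that
\[
\kappa_q=u_\kappa\kappa(\cdot)u_\kappa^*,\qquad(u_\kappa\otimes u_\kappa)(\kappa\otimes\kappa)(\cF)=\cF^\kappa\hat\Delta(u_\kappa).
\]
\end{lmma}

\begin{proof}
The automorphisms $\kappa_q$ and $\kappa$ permute the matrix blocks in the same way. So some counital unitary $u$ satisfies the first identity. Put $\cF'=(u\otimes u)(\kappa\otimes\kappa)(\cF^\kappa)\hat\Delta(u)^*$.

The automorphism $\kappa$ preserves $\hat\Delta$, $t$ and $\Phi$. In the first case $\kappa_q$ preserves $\hat\Delta_q$ and $\cR$. In the second case it flips both, and the associator of $\cF_{21}$ is $\Phi_{321}^{-1}=\Phi$. In either case $\cF'$ satisfies the three identities of Proposition~\ref{twist}. Hence $\cF'=(z\otimes z)\cF\hat\Delta(z)^*$ with $z$ central, and we take $u_\kappa=z^*u$.
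\end{proof}

By Cartan's theorem \cite[Section~8.8]{Wo}, $\ISO(G)=L\rtimes\Gamma$, where $L=G^2/Z$ and $\theta$ is the isometry $g\mapsto\vartheta(g)^{-1}$. Let $\sgn\colon\Gamma\to\{\pm1\}$ be the determinant of the differential at $e$. On $\Out(G)$ it is the sign of the permutation of the simple roots. On $\theta$ it is $\det(-\vartheta)=(-1)^{n_+}$, where $n_+$ is the number of positive roots. Define
\[
\epsilon=\begin{cases}\sgn&\text{if $\dim G$ is odd,}\\1&\text{if $\dim G$ is even,}\end{cases}
\qquad\Gamma^+=\ker\epsilon,\qquad\ISO^+(G)=L\rtimes\Gamma^+,\qquad I_q^+=L_q\rtimes\Gamma^+ .
\]
In even dimension every isometry lifts to a unitary commuting with $D$, which explains the second case.

Let $\sigma=\cF_{13}\cF_{24}$ be the Drinfeld twist of $G^2$. Given a homomorphism from $G^2$ to a compact quantum group $\cQ$, we can conjugate the dual coproduct of $\cQ$ by the image of $\sigma$. If the result is the dual coproduct of a CQG, we denote that CQG by $\cQ^\sigma$.

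\begin{ppsn}\label{Itwist}
For every subgroup $\Gamma'\subset\Gamma$, the twist $C(L\rtimes\Gamma')^\sigma$ exists and is isomorphic to $C(L_q\rtimes\Gamma')$.
\end{ppsn}

\begin{proof}
For $\kappa\in\Out(G)$ put $\hat\kappa=(u_\kappa\otimes u_\kappa)\kappa\in\cU(L)\rtimes\Gamma$. By Lemma~\ref{ukappa}, it implements $\kappa_q\otimes\kappa_q$ and is group-like for the twisted coproduct. The element $\theta$ is also group-like, and it commutes with $\hat\kappa$. So it suffices to arrange that $\kappa\mapsto\hat\kappa$ is multiplicative.

The unitary $z=u_\kappa\kappa(u_{\kappa'})u_{\kappa\kappa'}^*$ is central and group-like, so it lies in $Z$. The defect of multiplicativity is $(z,z)$, which equals $(1,z^2)$ in $L$. In type $D_4$ the group $Z$ has exponent two, so there is no defect. In the other types $\Out(G)$ has at most one nontrivial element $\kappa$. Then $z=(u_\kappa\kappa)^2$ is fixed by $\kappa$, and we replace $\hat\kappa$ by $(1,z^{-1})\hat\kappa$. The new element has square one, and it commutes with $\theta$ because $(1,z)=(z,1)$ in $L$.
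\end{proof}

\subsection{The twisted spectral triple}

We recall the construction of \cite{NT1}. Let $\Sigma$ be an irreducible unitary module over the Clifford algebra of $\fg$, with Clifford multiplication $\cl$. It is a $G$-module through $x\mapsto\frac14\sum_k\cl(x_k)\cl([x,x_k])$, and hence a $G_q$-module. It is a multiple of $V_\rho$. Define elements of $\cU(G)\otimes\End(\Sigma)$ by
\[
\cD=\sum_k\Big(x_k\otimes\cl(x_k)+\tfrac12\otimes\cl(x_k)x_k\Big),\qquad\cD_q=\cF\cD\cF^*.
\]
The element $\cD$ commutes with the diagonal action of $G$. Let $\cH=L^2(G_q)\otimes\Sigma$, with $\cA$ acting on the first factor. The operator $D_q=(\pi_R\otimes\id)(\cD_q)$ makes $(\cA,\cH,D_q)$ a spectral triple of compact type.

The eigenvectors of $D_q$ span $\cH_0=\cA\otimes\Sigma$, which we view as a space of maps $\zeta\colon\cU(G_q)\to\Sigma$. The formulas
\[
(\pi_L(\omega)\zeta)(x)=\zeta(\omega^\flat x),\qquad(\pi_R(\omega)\zeta)(x)=\omega_{(2)}\zeta(x\omega_{(1)})
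\]
define a unitary representation of $G_q^2$ that commutes with $D_q$ and implements the translations. We call the highest weight of an isotypic component its \emph{type}. The types that occur are the pairs $(\lambda,\mu)$ with $V_\mu\subset V_\lambda\otimes V_\rho$. By the Weitzenb\"ock formula \cite[Section~2]{NT1},
\begin{equation}\label{N}
N=\big(2D_q^2+\tfrac12|\rho|^2\big)^{1/2}\quad\text{acts on vectors of type $\Lambda$ as }|\Lambda+\varrho| .
\end{equation}

\begin{lmma}\label{commutant}
Let $y$ be a bounded operator on $\cH$ that commutes with $\cA$. If $y$ commutes with $D_q$, it is a scalar. If $y$ anticommutes with $D_q$ and $\dim G$ is odd, then $y=0$.
\end{lmma}

\begin{proof}
In both cases $y$ belongs to the von Neumann algebra $\mathcal N$ of operators that commute with $\cA$ and $N$. Let $W$ be the representation of $G_q^2$ on $\cH$. The action $y\mapsto W^*(y\otimes1)W$ preserves $\mathcal N$. On its weakly dense spectral subalgebra it gives the module structure $\omega\triangleright y=\omega_{(2)}yS^{-1}(\omega_{(1)})$, for which $\omega y=(\omega_{(2)}\triangleright y)\omega_{(1)}$. We claim that this action is trivial.

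Otherwise $\mathcal N$ contains a highest weight vector $y'\neq0$ of dominant weight $\Lambda'\ne0$. It maps highest weight vectors of type $\Lambda$ to highest weight vectors of type $\Lambda+\Lambda'$, or to zero. As $y'$ commutes with $N$, \eqref{N} shows that it kills all highest weight vectors.

Let $s\in\Sigma$ be a weight vector. By fact (a), for suitable $\lambda$ there is a highest weight vector $a_\lambda\otimes s+\sum_ja_j\otimes s_j\in\cH_0$, in which all $s_j$ have higher weight than $s$. By descending induction on the weight we may assume that $y'(1\otimes s_j)=0$. Then $a_\lambda y'(1\otimes s)=0$. Since $y'$ preserves $\cH_0$ and $\cA$ has no zero divisors, $y'(1\otimes s)=0$. Hence $y'=0$, a contradiction.

So $y$ commutes with $G_q^2$. It therefore preserves the space $1\otimes\Sigma$ of $\pi_L$-fixed vectors, and $y=1\otimes w$ with $w\in\End_G(\Sigma)$. Such an operator commutes with $\cF$. So it commutes or anticommutes with $\cD$, and then $w$ does the same with every $\cl(x_k)$. In the first case $w$ is a scalar. In odd dimension the product of all the $\cl(x_k)$ is a nonzero scalar, so in the second case $w=0$.
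\end{proof}

\subsection{Lifting the finite symmetries to spinors}

\begin{lmma}\label{lift}
For every $g\in\Gamma$ there is a unitary $W_g$ on $\cH$ that implements the action of $g$ on $\cA$ and on $\cU(G_q^2)$, and satisfies $W_gD_qW_g^*=\epsilon(g)D_q$.
\end{lmma}

\begin{proof}
It is enough to treat generators of $\Gamma$, and to find a nonzero linear map $W_g$ on $\cH_0$ with the required intertwining relations. Indeed, such a map preserves the eigenspaces of $N$, so it has an adjoint on $\cH_0$. The operator $W_g^*W_g$ commutes with $\pi_L$ and $\cA$, so it lies in $1\otimes\End(\Sigma)$. It commutes with $D_q$, so it is a scalar by Lemma~\ref{commutant}. After rescaling, $W_g$ is unitary on each eigenspace of $N$.

We use a description of $\cH_0$ that is symmetric in left and right. Let $X,Y$ be irreducible $G_q$-modules, let $f\in X^*$ and $f'\in Y^*$, and let $v\in X\otimes\Sigma\otimes Y$ be $G_q$-invariant. Define $[f,v,f']\in\cH_0$ by $x\mapsto(fx\otimes1\otimes f')v$. These vectors span $\cH_0$, and
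\begin{equation}\label{LR}
\pi_L(\omega)[f,v,f']=[f\omega^\flat,v,f'],\qquad\pi_R(\omega)[f,v,f']=[f,v,f'S^{-1}(\omega)].
\end{equation}
Write $v=\cF^{(3)}v_0$, where $\cF^{(3)}=(\cF\otimes1)(\hat\Delta\otimes\id)(\cF)$ and $v_0$ is $G$-invariant. We call $v_0$ the classical form of $v$. The operator $D_q$ replaces $v$ by $(\cD_q\otimes1)v$. Since $v_0$ is invariant, the classical form of this vector is
\begin{equation}\label{D0}
(\cD\otimes1)v_0=\tfrac12\sum_k\big(x_k\otimes\cl(x_k)\otimes1-1\otimes\cl(x_k)\otimes x_k\big)v_0 .
\end{equation}
The Casimir element is a scalar on each of $X$, $\Sigma$ and $Y$. So $v_0$ is an eigenvector of $t_{12}$ and $t_{23}$. Hence $\Phi v_0=v_0$, and
\begin{equation}\label{other}
v=(1\otimes\cF)(\id\otimes\hat\Delta)(\cF)v_0 .
\end{equation}

Let $\kappa$ and $u=u_\kappa$ be as in Lemma~\ref{ukappa}. Choose a unitary $w_0$ on $\Sigma$ and a sign $s$ with $w_0^*\cl(x)w_0=s\,\cl(\kappa x)$ for $x\in\fg$. This is possible with $s=\det\kappa$ in odd dimension, and with either sign in even dimension. Let $X^\kappa$ be the space $X$ with $\omega$ acting as $\kappa_q(\omega)$. Then $w=w_0u^*$ is a morphism $\Sigma^\kappa\to\Sigma$.

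Put $v^\kappa=v$ if $\kappa$ is a diagram automorphism. If $\kappa=\vartheta$, let $v^\kappa$ be $v$ with its three legs reversed. Define $v_0^\kappa$ in the same way. The vector $v'=(1\otimes w\otimes1)v^\kappa$ is invariant in $X^\kappa\otimes\Sigma\otimes Y^\kappa$, respectively in $Y^\kappa\otimes\Sigma\otimes X^\kappa$. Lemma~\ref{ukappa}, together with \eqref{other} in the second case, gives
\[
\kappa_q^{\otimes3}(\cF^{(3)})\,u^{\otimes3}v_0^\kappa=(\cF^\kappa\otimes1)(\hat\Delta\otimes\id)(\cF^\kappa)\,v_0^\kappa=v^\kappa .
\]
So the classical form of $v'$ is $(u\otimes w_0\otimes u)v_0^\kappa$. The element $x_k$ acts on $X^\kappa$ and $Y^\kappa$ as $u\kappa(x_k)u^*$, and the operator in \eqref{D0} changes sign when the legs are reversed. Hence $v\mapsto v'$ commutes with $\cD_q\otimes1$ up to the sign $s$ in the first case, and up to $-s$ in the second. In odd dimension these signs are $\det\kappa$ and $\det(-\vartheta)$, as required. In even dimension we choose $s$ so that they equal $1$.

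For a diagram automorphism, the map $\zeta\mapsto w\circ\zeta\circ\kappa_q$ sends $[f,v,f']$ to $[f,v',f']$. It implements $\kappa^{-1}$ on $\cA$ and on $\cU(G_q^2)$, so it serves as $W_{\kappa^{-1}}$.

For $\kappa=\vartheta$, define $(W_0\zeta)(x)=w\big((\pi_R(S\vartheta_qx)\zeta)(1)\big)$. By \eqref{LR} we have $W_0[f,v,f']=[f',v',f]$, and therefore
\[
W_0\pi_R(\omega)=\pi_L(S^{-2}\omega)W_0,\qquad W_0\pi_L(\omega)=\pi_R(S^2\omega)W_0 .
\]
Since $S\vartheta_q$ preserves the coproduct, we also have $W_0a=(a\circ S\vartheta_q)W_0$ for $a\in\cA$. The operator $\pi_L(r)\pi_R(r^{-1})$ commutes with $D_q$ and implements $a\mapsto a\circ S^{-2}$. So $W_\theta=W_0\pi_L(r)\pi_R(r^{-1})$ exchanges $\pi_L$ and $\pi_R$ and satisfies $W_\theta a=\theta(a)W_\theta$.
\end{proof}

By Lemma~\ref{commutant}, $W_g$ is unique up to a phase. So the pairs $(g,W_g)$ form a central extension $\Gamma^c$ of $\Gamma$ by $\mathbb T$. Put $J_q=G_q^2\rtimes\Gamma^c$, and let $J_q^+$ be the part of $J_q$ that lies over $\Gamma^+$. The quantum group $J_q$ has a unitary representation $W$ on $\cH$. The restriction of $\ad_W$ to $\cA$ is the action of the quotient $I_q$, and
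\begin{equation}\label{WD}
W(D_q\otimes1)W^*=D_q\otimes\epsilon,
\end{equation}
where $\epsilon$ is regarded as a central self-adjoint unitary of $C(J_q)$. These quantum groups are coamenable, so $C(I_q)\subset C(J_q)$.

We take $R=\pi_L(r^{-1})\pi_R(r^{-1})$. It commutes with every $W_g$, so $\ad_W$ preserves $\Tr(R\,\cdot)$ by fact (b).

\subsection{Isometric actions are filtered}

The next lemma assumes no invariant volume form, and the quantum group in it need not contain the translations.

\begin{lmma}\label{auto}
For every object $(\cQ,U)$ of $\mathbf Q'(D_q)$, the map $\ad_U$ restricts to a filtered action on $\cA$.
\end{lmma}

\begin{proof}
\emph{Step 1: $\ad_U$ preserves $\cA^{(s)}=\bigoplus_{|\lambda|\le s}\cA_\lambda$ for all $s\geq0$.}
Let $M_s$ be the space of $y\in\cA''$ whose matrix elements vanish between any two eigenspaces of $N$ with eigenvalues more than $\sqrt2s$ apart. For such $y$ we have $y(1\otimes\Sigma)\subset\cH_0$, so $y\in\cA$. As $M_s$ is $G_q^2$-invariant, it is a sum of spaces $\cA_\lambda$.

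An element of $\cA_\lambda$ changes types by weights of length at most $\sqrt2|\lambda|$. So $\cA^{(s)}\subset M_s$ by \eqref{N}. Conversely, let $s_0\in\Sigma$ be a highest weight vector. The vector $a_\lambda^n\otimes s_0$ has type $(n\lambda,n\lambda+\rho)$, and the differences between consecutive eigenvalues of $N$ on these vectors tend to $\sqrt2|\lambda|$. Hence $M_s=\cA^{(s)}$.

Since $U$ commutes with $N$, all slices of $\ad_U(M_s)$ lie in the finite-dimensional space $M_s$. The coefficients of $U$ on $\cH_0$ lie in $\cQ_0$. Therefore $\ad_U(M_s)\subset M_s\otimes\cQ_0$.

\emph{Step 2: the sum $\cH_1$ of the components of types $(0,\rho)$ and $(\rho,0)$ is $\cQ$-invariant.}
Let $\cH_2$ be the space of $\zeta$ such that $N\zeta=\sqrt5|\rho|\zeta$ and $\cA^{(|\rho|)}\zeta$ lies in the spectral subspace $N\le\sqrt{13}|\rho|$. By Step~1 and \eqref{frob}, it is invariant under $\cQ$, and likewise under $G_q^2$. It contains $\cH_1$, because $|\rho+\nu|^2+|2\rho+\nu'|^2\le13|\rho|^2$ when $|\nu|,|\nu'|\le|\rho|$.

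Let $\zeta\in\cH_2$ be a highest weight vector of type $(\lambda,\mu)$. Then $a_\rho\zeta$ is nonzero and has type $(\lambda+\rho,\mu+\rho)$. On it $N^2$ equals $11|\rho|^2+2\rho\cdot(\lambda+\mu)$. So $\rho\cdot(\lambda^*+\mu)\le|\rho|^2$. On the other hand $V_\rho\subset V_{\lambda^*}\otimes V_\mu$, so $\lambda^*+\mu-\rho$ is a sum of positive roots. Hence $\lambda^*+\mu=\rho$.

The equation $|\lambda^*+\rho|^2+|\mu+\rho|^2=5|\rho|^2$ now becomes $\lambda^*\cdot\mu=0$. Since $G$ is simple, this forces $\lambda=0$ or $\mu=0$. Thus $\cH_2=\cH_1$.

\emph{Step 3: $\ad_U$ preserves $h$.}
Let $P$ be the projection onto $\cH_1$. If $\lambda\ne0$, then $\cA_\lambda$ maps $\pi_L$-fixed vectors to their orthogonal complement, and the same holds for $\pi_R$. So for $a\in\cA$ the two diagonal blocks of $PaP$ equal $h(a)1$.

The Woronowicz characters of $\cQ$ define a positive operator $R_U$ on $\cH_0$ such that $\ad_U$ preserves $\Tr(R_U\,\cdot)$ on every finite-dimensional invariant subspace. Suppose that $R_U$ preserves the two summands of $\cH_1$. Then
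\[
h(a)=\Tr(R_UPaP)/\Tr(R_UP),
\]
so $h$ is invariant. The action is then unitary for the inner product of $\cA$. By Step~1 it is filtered, for the partition of $P_+$ by length.

If $\cQ$ is a compact group, then $R_U=1$, and the lemma is proved in this case. In general, the unitaries $R_U^{it}$ are obtained from $U$ by applying $*$-characters of $\cQ_0$. So they commute with $D_q$ and normalize every $\cA^{(s)}$. Their strong closure is a compact connected group, and it is an object of $\mathbf Q'(D_q)$. By the group case and Theorem~\ref{rigid}, it acts on $\cA$ through $T^2$. By Lemma~\ref{commutant}, each $R_U^{it}$ is then a scalar multiple of an element of $T^2$. So $R_U$ preserves types, which completes the proof.
\end{proof}

\subsection{The quantum isometry group of the twisted spectral triple}

Let $z$ be the generator of $C(\mathbb T)$. The full free product $C(J_q^+)*C(\mathbb T)$ is a CQG \cite{Wa95}, and $\widetilde W=W(1\otimes z)$ is a representation of it on $\cH$. Let $\widetilde\cQ$ be the Woronowicz subalgebra generated by the coefficients of $\widetilde W$. This is the free complexification of $(J_q^+,W)$.

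\begin{thm}\label{main}
The categories $\mathbf Q'(D_q)$ and $\mathbf Q'_R(D_q)$ coincide, and $(\widetilde\cQ,\widetilde W)$ is their universal object. Moreover,
\[
\QISO^+(D_q)=\QISO^+_R(D_q)\cong C(I_q^+)\cong C(\ISO^+(G))^\sigma .
\]
\end{thm}

\begin{proof}
We have $\ad_{\widetilde W}=\ad_W$. With \eqref{WD}, this shows that $(\widetilde\cQ,\widetilde W)$ is an object of $\mathbf Q'_R(D_q)$.

Let $(\cQ,U)$ be an object of $\mathbf Q'(D_q)$, with $\cQ$ represented faithfully on $\cL$. By Lemma~\ref{auto} and Theorem~\ref{rigid}, there is a morphism $\pi\colon C(I_q)\to\cQ$ with $\ad_U=(\id\otimes\pi)\ad_W$ on $\cA$. Since $C(I_q)\subset C(J_q)$, there is a representation of $C(J_q)$ on a Hilbert space $\cL'\supset\cL$ in which $C(I_q)$ preserves $\cL$ and acts on it by $\pi$. Consider the isometry
\[
V=W^*U\colon\cH\otimes\cL\to\cH\otimes\cL'.
\]
It satisfies $V(a\otimes1)=(a\otimes1)V$ for $a\in\cA$, and $V(D_q\otimes1)=(D_q\otimes\epsilon)V$.

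Let $\cL'_\pm$ be the eigenspaces of $\epsilon$. The space $\cL'_-$ can be nonzero only if $\dim G$ is odd. By Lemma~\ref{commutant}, the slices of $V$ into $\cL'_-$ vanish and the slices into $\cL'_+$ are scalars. So $V=1\otimes z_0$ for an isometry $z_0\colon\cL\to\cL'_+$, and $U=W(1\otimes z_0)$. The space $\cL'_+$ carries a representation of $C(J_q^+)$, and it contains $\cL$ because $U$ is onto.

After adding to $\cL'_+$ a representation of $C(J_q^+)$ of sufficiently large dimension, we can extend $z_0$ to a unitary $z$. This gives a representation of the free product in which $\widetilde W$ maps $\cH\otimes\cL$ onto itself and acts there as $U$. So $\cL$ reduces $\widetilde\cQ$, and restriction to $\cL$ is a $*$-homomorphism $\psi\colon\widetilde\cQ\to\cQ$ with $(\id\otimes\psi)\widetilde W=U$. The coefficients of $\widetilde W$ generate $\widetilde\cQ$, so $\psi$ is unique and is a CQG morphism.

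This proves universality. It also shows that $(\cQ,U)$ belongs to $\mathbf Q'_R(D_q)$. By Lemma~\ref{faithful}, the coefficients of $\ad_{\widetilde W}(\cA)$ generate $C(I_q^+)$. The last isomorphism is Proposition~\ref{Itwist}.
\end{proof}

For cocycles, \cite{GJ} deduces the formula for $\QISO^+_R$ from the same formula for $\widetilde{\QISO^+_R}$. The latter has no analogue here.

\begin{ppsn}\label{fail}
Let $D$ be the classical Dirac operator of $G$. Conjugating the dual coproduct of $\widetilde{\QISO^+_I}(D)$ by $\sigma$ gives a map that is not coassociative.
\end{ppsn}

\begin{proof}
Suppose that the map is coassociative. Then the associator of $\sigma$ is an intertwiner on every triple tensor product of representations of $\widetilde{\QISO^+_I}(D)$.

Let $W_1$ be the classical representation of $G^2$ on the spinors. The pair $(C(G^2)*C(\mathbb T),W_1(1\otimes z))$ is an object of $\mathbf Q'_I(D)$, so the associator is an intertwiner of the third tensor power of $W_1(1\otimes z)$. Let $Y$ be an irreducible subrepresentation of $W_1$ of type $(0,\rho)$. The representation $(Y\otimes z)^{\otimes3}$ of the free product is irreducible \cite{Wa95}, and the associator preserves it. So $\Phi$ is a scalar on $V_\rho^{\otimes3}$. It fixes $v_\rho^{\otimes3}$, so this scalar is $1$.

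Let $v\in V_\rho\otimes V_\rho$ be a $G$-invariant vector with $(v^*\otimes1)(1\otimes v)=\pm1$. Then $\|v\|^2=\dim V_\rho$. The $G_q$-invariant vector $\cF v$ satisfies
\[
((\cF v)^*\otimes1)(1\otimes\cF v)=(v^*\otimes1)\Phi^{-1}(1\otimes v)=\pm1 .
\]
So it solves the conjugate equations for $G_q$, and $d_\rho=\|\cF v\|^2=\dim V_\rho$. This is false for $q\ne1$.
\end{proof}

\begin{rmrk}\label{graded}
If $\dim G$ is even, one may also require $U$ to commute with the chirality operator $\gamma$. The unitary $w_0$ in Lemma~\ref{lift} multiplies $\gamma$ by $\det\kappa$, so $W(\gamma\otimes1)W^*=\gamma\otimes\sgn$. In the proof of Theorem~\ref{main}, the extra requirement then says that $\sgn=1$ on the range of $z_0$. So the theorem holds for the graded triple with $\Gamma^+=\ker\sgn$. With this convention, $\ISO^+(G)$ is the group of orientation preserving isometries in every dimension.
\end{rmrk}

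\begin{rmrk}
For $G=SU(2)$ the group $\Gamma^+$ is trivial, and the quantum isometry group is $SO_q(4)=(SU_q(2)\times SU_q(2))/\mathbb Z_2$. For $G=SU(3)$ with the grading, $\Gamma^+$ has order two. Its generator exchanges left and right translations, and corresponds to the component of the isometry $g\mapsto g^{-1}$.
\end{rmrk}

\end{document}
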